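\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{corollary}{Corollary}
\numberwithin{corollary}{subsection}
\newtheorem{definition}{Definition}
\numberwithin{definition}{section}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sump}{\sideset{}{'}\sum}

\begin{document}
\title[Anomaly Cancellation and Rational Curves]{Anomaly Cancellation and Rational Curves in Elliptic Fibrations}
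\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove three cancellation formulas in the Chow groups of a flat, relatively minimal genus one fibration of any dimension, assuming that each fiber has a smooth point. They relate the genus zero Gopakumar--Vafa cycles of the fibers to divisors and Chern classes. For elliptic Calabi--Yau threefolds they give the gravitational, mixed and gauge anomaly equations of six dimensional F-theory, with no restriction on the Kodaira types or on their collisions. For fourfolds they give the Chow ring relations conjectured by Bies, Mayrhofer and Weigand, with matter cycles counted virtually.
\end{abstract}

\section{Introduction}

Alvarez-Gaum\'e and Witten \cite{AW} computed the gravitational anomalies $\widehat I_{1/2}$, $\widehat I_{3/2}$ and $\widehat I_A$ of a Weyl fermion, a gravitino and a self-dual tensor. In dimension six they found the relation
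\be\label{aw} 21\widehat I_{1/2}-\widehat I_{3/2}+8\widehat I_A=0.\ee
Han and Liu \cite{HL} used modular invariance to place this relation in a series of formulas for determinant line bundles in all dimensions $4k+2$. Formulas of this kind tell us which collections of fields are free of anomalies. One then wants to know why the fields produced by a given geometry always form such a collection.

The question is especially concrete in F-theory \cite{MV}. An elliptic Calabi--Yau threefold $\pi:X\to B$ determines a six dimensional supergravity theory, whose charged fields come from the rational curves in the fibers of $\pi$. Let $n_\beta$ be the number of such curves of class $\beta$ that miss the zero section, suitably counted. Cancellation of anomalies by the Green--Schwarz mechanism \cite{GS,Sa} requires
\begin{align}
\sum_\beta n_\beta&=30K_B^2+\tfrac12\chi(X),\label{p0}\\
\sum_\beta n_\beta(D\cdot\beta)^2&=6K_B\cdot\pi_*(D^2),\label{p2}\\
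\sum_\beta n_\beta(D\cdot\beta)^4&=3\,\pi_*(D^2)\cdot\pi_*(D^2)\label{p4}
\end{align}
for every divisor $D$ of degree zero on the fibers. This form of the prediction is due to Park \cite{P}. The first equation is the gravitational anomaly equation $n_H-n_V+29n_T=273$.

Grassi and Morrison \cite{GM1,GM2} verified the anomaly equations for large classes of fibrations, under genericity assumptions, by analyzing the singular fibers type by type. Grassi and Weigand \cite{GW} extended the gravitational equation to classes of threefolds with terminal singularities. For fourfolds, Cveti\v c, Grimm and Klevers \cite{CGK} found the corresponding numerical conditions. Bies, Mayrhofer and Weigand \cite{BMW} conjectured that these come from rational equivalences between cycles of codimension two, and checked this in examples. The anomaly equations have also been related to the expected modularity of topological string amplitudes \cite{Mod,PS}; see \cite{Zh} for recent work on Gopakumar--Vafa invariants and Mordell--Weil lattices. To our knowledge, the arguments available for a general fibration have been physical ones.

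In this paper we give a general proof, counting the curves by their genus zero Gopakumar--Vafa invariants. We obtain three identities in Chow groups (Theorems \ref{main} and \ref{euler}). They hold in every dimension and need neither a section nor the Calabi--Yau condition. The total space may have mild singularities, and the fibers may be non-reduced.

In dimension three the identities give (\ref{p0})--(\ref{p4}), also in the presence of terminal singularities (Theorem \ref{three}). Together with (\ref{aw}) they give the Green--Schwarz factorization of the full anomaly form (Theorem \ref{gs}). They also yield formulas for the cubic form and the second Chern class, and a bound for Mordell--Weil ranks (Corollaries \ref{cubic} and \ref{rank}). In dimension four they give the Chow ring relations of \cite{BMW} (Corollary \ref{odd} and Section 2.4).

Our statements concern local anomalies and the weights of the matter fields. We do not decompose the weights into irreducible representations, which is not needed to compute the anomaly form. We do not treat non-flat fibrations, for which physics predicts extra terms.

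The proof uses no classification of singular fibers. We show that every fibration is pulled back from a family with smooth base and smooth total space, whose fibers outside codimension three are smooth or of type $I_1$, $II$ or $I_2$. The anomaly equations are relations in codimension two, so it is enough to prove them for these fibers, where they follow from Riemann--Roch. Counting curves by deforming to $(-1,-1)$-curves is a familiar idea (cf.\ \cite{BKL}). For nodal fibers, the relations in Proposition \ref{rel} are of the same type as Pixton's double ramification relations in genus one \cite{CJ,BHPSS}; we prove them directly.

\section{Results}

Section 2.1 fixes the setting and defines the cycles. The general formulas are stated in Section 2.2, and Sections 2.3 and 2.4 specialize them to threefolds and fourfolds. All proofs are in Section 3.

\subsection{Geometric Settings}
We work over $\CC$. For a variety $Y$, put $A^k(Y)=A_{\dim Y-k}(Y)\otimes\QQ$. A divisor means an element of $\mathrm{Pic}(Y)\otimes\QQ$. We often omit $\pi^*$ from the notation.

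\begin{definition}\label{def}
A minimal genus one fibration is a flat projective morphism of varieties $\pi:X\to B$ of relative dimension one, with $B$ smooth and quasi-projective, such that
\begin{enumerate}
\item $X$ is a local complete intersection, and its singular locus meets each fiber in a finite set;
\item $H^0(X_t,\OO)=\CC$ for all $t\in B$, and $\omega_\pi\cong\pi^*L$ for a line bundle $L$ on $B$;
\item each fiber contains a point at which $\pi$ is smooth.
\end{enumerate}
A section of $\pi$ will always mean a section contained in the smooth locus of $X$.
\end{definition}

Condition (3) holds whenever there is a section. Every flat elliptic fibration with a section, from a smooth projective Calabi--Yau variety to a smooth base, satisfies the definition with $L=-K_B$. Indeed $R^1\pi_*\omega_X\cong\omega_B$ by \cite[Proposition 7.6]{Ko}, so $h^0(\OO_{X_t})=h^1(\OO_{X_t})=1$. The same is true for Calabi--Yau threefolds with terminal singularities, as these are isolated rational hypersurface singularities.

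Let $T_\pi$ be the virtual relative tangent bundle and write $c_i=c_i(T_\pi)$, so that $c_1=-L$. Let $N_1(X/B)$ be the $\QQ$-vector space of curves in fibers modulo numerical equivalence, and let $F$ be the class of a fiber.

For $0\ne\beta\in N_1(X/B)$, the space $\overline M_{0,1}(X,\beta)$ of genus zero stable maps has a virtual class of dimension $\dim X-2$. It is the usual one if $X$ is smooth; the singular case is explained in Section 3.3. Define $Z_\beta\in A^2(X)$ recursively by the multiple cover formula
\be\label{mc} \mathrm{ev}_*[\overline M_{0,1}(X,\beta)]^{\mathrm{vir}}=\sum_{k\geq1}k^{-2}Z_{\beta/k},\ee
with $Z_\beta=0$ if no $\beta/k$ is the class of a curve. Fix a $\pi$-ample divisor $H$ and put
$$z_\beta=\frac{\pi_*(H\cdot Z_\beta)}{H\cdot\beta}\in A^2(B).$$
If $X$ is a projective threefold, we write $n_\beta=\deg z_\beta$. For a smooth Calabi--Yau threefold this is the genus zero Gopakumar--Vafa invariant.

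These are the virtual versions of the cycles used in \cite{P,BMW}. A family of smooth rational curves with normal bundle $\OO(-1)^2\oplus\OO^k$ contributes to $Z_\beta$ the cycle it sweeps out. In a smooth Calabi--Yau variety, a divisor that is a $\PP^1$-bundle over a smooth variety $V$ has obstruction bundle $\omega_V$, and so contributes the pullback of $K_V$. In a threefold these contributions to $n_\beta$ are $1$ and $2g(V)-2$.

The symbol $\sum'$ denotes the finite sum over the classes with
\be\label{range} 0<H\cdot\beta<H\cdot F.\ee

\begin{proposition}\label{basic}
Let $\pi$ be a minimal genus one fibration and let $\beta$ satisfy (\ref{range}).
\begin{enumerate}
\item If $Z_\beta\neq0$, then $\beta$ satisfies (\ref{range}) for every $\pi$-ample $H$. For every divisor $D$,
$$z_{F-\beta}=z_\beta,\qquad Z_\beta+Z_{F-\beta}=\pi^*z_\beta,\qquad \pi_*(D\cdot Z_\beta)=(D\cdot\beta)z_\beta.$$
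\item If $X$ is a projective threefold, then $n_\beta$ is an integer. It is nonnegative if only finitely many fibers are reducible.
\item If $\sigma$ is a section, then $Z_\beta=0$ unless $\sigma\cdot\beta\in\{0,1\}$. Moreover every class $\gamma$ with $\sigma\cdot\gamma=0$ and $Z_\gamma\ne0$ satisfies (\ref{range}).
\end{enumerate}
\end{proposition}

Thus, given a section, $\beta\mapsto F-\beta$ exchanges the terms of $\sum'$ with $\sigma\cdot\beta=0$ and those with $\sigma\cdot\beta=1$. The former run over all the curves that miss the section.

\subsection{Cancellation Formulas in Any Dimension}
For a divisor $D$ on $X$ with $d=D\cdot F$, define
$$b(D)=2dD+d^2L-\pi^*\pi_*(D^2).$$
If $d=0$, this is the pullback of the height $-\pi_*(D^2)$.

\begin{theorem}\label{main}
Let $\pi:X\to B$ be a minimal genus one fibration. For every divisor $D$, the following formulas hold in $A^2(X)$:
\begin{align}
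\sump_\beta(d-D\cdot\beta)^2Z_\beta+d^2c_2&=6L\cdot b(D),\label{m2}\\
\sump_\beta(d-D\cdot\beta)^4Z_\beta+d^4c_2&=3\,b(D)^2.\label{m4}
\end{align}
\end{theorem}

\begin{theorem}\label{euler}
For every minimal genus one fibration, the following formula holds in $A^2(B)$:
\be\label{m0} \sump_\beta z_\beta=\pi_*c_3+72L^2.\ee
\end{theorem}

Putting $d=0$ in Theorem \ref{main}, and differentiating it at $d=0$, we obtain the next two corollaries.

\begin{corollary}\label{even}
If $D\cdot F=0$, then in $A^2(B)$,
$$\sump_\beta(D\cdot\beta)^2z_\beta=-12L\cdot\pi_*(D^2),\qquad \sump_\beta(D\cdot\beta)^4z_\beta=6\big(\pi_*(D^2)\big)^2.$$
\end{corollary}

\begin{corollary}\label{odd}
If $\sigma$ is a section, $D\cdot F=0$ and $\sigma^*D=0$, then in $A^2(X)$,
\be\label{chow}\sum_{\sigma\cdot\beta=0}(D\cdot\beta)Z_\beta=-6L\cdot D,\qquad \sum_{\sigma\cdot\beta=0}(D\cdot\beta)^3Z_\beta=3D\cdot\pi^*\pi_*(D^2).\ee
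\end{corollary}

\subsection{Threefolds and Six Dimensional Anomaly Cancellation}
In this subsection $\pi:X\to B$ is a minimal genus one fibration, and $X$ is a projective threefold with trivial canonical bundle and isolated singularities. We take $L=-K_B$. Put $e(X)=\int_Xc_3(T_X)$, where $T_X$ is the virtual tangent bundle. This is $\chi(X)$ if $X$ is smooth. In general it is $\chi(X)-\sum_p\mu_p$, where the $\mu_p$ are the Milnor numbers \cite{SS}.

\begin{theorem}\label{three}
For every divisor $D$ with $D\cdot F=0$,
\begin{gather*}
\sump_\beta n_\beta=60K_B^2+e(X),\\
\sump_\beta n_\beta(D\cdot\beta)^2=12K_B\cdot\pi_*(D^2),\qquad
\sump_\beta n_\beta(D\cdot\beta)^4=6\big(\pi_*(D^2)\big)^2.
\end{gather*}
In particular, if $\pi$ has a section, then (\ref{p0})--(\ref{p4}) hold with $e(X)$ in place of $\chi(X)$.
\end{theorem}

For example, a general hypersurface of bidegree $(3,3)$ in $\PP^2\times\PP^2$ has $\chi=-162$. The first formula and the symmetry $\beta\mapsto F-\beta$ recover the known count of $189$ lines and $189$ conics in the fibers of a projection.

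Now suppose that $X$ is smooth and $H^1(X,\OO)=0$. The Cartan algebra of the associated gauge group is
$$\mathfrak t=\{D\in H^2(X,\RR):D\cdot F=0\}/\pi^*H^2(B,\RR).$$
The number of tensor multiplets, and the number of hypermultiplets minus vector multiplets, are (cf.\ \cite{P})
$$n_T=h^{1,1}(B)-1,\qquad n_H-n_V=n_0+\frac12\sump_\beta n_\beta,$$
where $n_0=h^{2,1}(X)+1-\dim\mathfrak t$.

Let $p_1,p_2$ be the Pontryagin forms of the vertical tangent bundle of a family of spin $6$-manifolds, as in \cite{HL}. The anomaly forms are
$$\widehat I_{1/2}=\frac{7p_1^2-4p_2}{5760},\qquad \widehat I_A=\frac{16p_1^2-112p_2}{5760},$$
and $\widehat I_{3/2}$ is determined by (\ref{aw}). Let $x$ be a closed $\mathfrak t$-valued $2$-form, the normalized curvature of a gauge field. The total anomaly form of the theory is
$$I_8=\widehat I_{3/2}+(1-n_T)\widehat I_A-n_T\widehat I_{1/2}-\Big\{\widehat A\cdot\Big(n_0+\frac12\sump_\beta n_\beta e^{x\cdot\beta}\Big)\Big\}^{(8)}.$$

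\begin{theorem}\label{gs}
If $X$ is smooth and $H^1(X,\OO)=0$, then $n_H-n_V+29n_T=273$, and
$$I_8=-\frac12X_4\cdot X_4,\qquad X_4=\frac14K_B\,p_1-\frac12\pi_*(x^2).$$
Here $X_4$ is a $4$-form with values in $H^2(B,\RR)$, and the product uses the intersection form of $B$.
\end{theorem}

Divisors of nonzero fiber degree give further information. Any such divisor, after scaling and adding a pullback from $B$, becomes a divisor $J$ with $J\cdot F=1$ and $\pi_*(J^2)=-K_B$.

\begin{corollary}\label{cubic}
For such a $J$, put $x_\beta=J\cdot\beta$. Then
\begin{align*}
J^3&=K_B^2-\frac18\sump_\beta n_\beta\,x_\beta^2(1-x_\beta)^2,\\
c_2(T_X)\cdot J&=11K_B^2+\chi(B)-\frac12\sump_\beta n_\beta\,x_\beta(1-x_\beta).
\end{align*}
\end{corollary}

In physics, formulas of this type come from one-loop Chern--Simons terms \cite{IMS}; compare also \cite{PS}. Our last application turns a supergravity argument of Park and Taylor \cite{PT} into a theorem. Bounds without the hypothesis on the fibers are given in \cite{GMPSW}.

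\begin{corollary}\label{rank}
Let $X\to\PP^2$ be a smooth, flat, elliptic Calabi--Yau threefold with a section and only finitely many reducible fibers. Then its Mordell--Weil rank is at most $16$.
\end{corollary}

\subsection{Fourfolds and Four Dimensional Anomaly Cancellation}
Let $X$ be a smooth projective Calabi--Yau fourfold with a flat elliptic fibration and a section $\sigma$. The classes $Z_\beta$ with $\sigma\cdot\beta=0$ are the matter surfaces, including those of the bulk matter.

In \cite[(3.9), (3.11)]{BMW}, anomaly cancellation is expressed as the vanishing of two cycles against all transversal fluxes, and it is conjectured there that such relations lift to the Chow ring. The formulas (\ref{chow}) and their polarizations say that these two cycles, formed with the matter surfaces $Z_\beta$, are zero in $A^2(X)$. In particular we recover the conditions of \cite{CGK}.

\begin{corollary}\label{four}
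Let $G\in H^4(X,\QQ)$, and let $\chi_\beta=\int_XG\cdot Z_\beta$ be the chiral indices. If $D\cdot F=0$ and $\sigma^*D=0$, then
$$\sum_{\sigma\cdot\beta=0}(D\cdot\beta)\chi_\beta=6\int_XG\cdot D\cdot K_B,\qquad
\sum_{\sigma\cdot\beta=0}(D\cdot\beta)^3\chi_\beta=3\int_XG\cdot D\cdot\pi_*(D^2).$$
\end{corollary}

\section{Proofs}

We first reduce all statements to families with very simple fibers, and then compute on those families.

\subsection{Preliminaries}
Call a projective scheme $C$ \emph{admissible} if it is a local complete intersection of pure dimension one, $H^0(\OO_C)=\CC$, $\omega_C\cong\OO_C$, and $C$ has a smooth point. The fibers in Definition \ref{def} are admissible. For such a curve $\chi(\OO_C)=0$, and Serre duality reads
$$H^1(C,\mathcal G)^*=\mathrm{Hom}(\mathcal G,\OO_C).$$

Admissibility is open in flat projective families $\varpi:\cC\to S$. Only the triviality of $\omega$ needs comment. Near an admissible fiber $h^0(\omega)=h^1(\omega)=1$, so $L=\varpi_*\omega_\varpi$ is a line bundle whose formation commutes with base change. The map $\varpi^*L\to\omega_\varpi$ is then an isomorphism near that fiber.

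\begin{lemma}\label{curve}
Let $C$ be admissible, let $p$ be a smooth point, and let $C_0$ be the irreducible component through $p$, with its reduced structure.
\begin{enumerate}
\item If $\mathcal G$ is a quotient of $\OO_C^m$ that vanishes near $p$, then $H^1(\mathcal G)=0$.
\item If $C$ is irreducible, it is a smooth, nodal or cuspidal cubic.
\item If $C$ is reducible, all its reduced components are isomorphic to $\PP^1$. There is a connected subscheme $C'$ with $\chi(\OO_{C'})=1$, supported on the components other than $C_0$, that agrees with $C$ outside $C_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A homomorphism $\mathcal G\to\OO_C$ is a constant vector that vanishes near $p$, so it is zero.

(2) The curve is Cohen--Macaulay and generically reduced. Hence it is integral, of arithmetic genus one.

(3) The ideal $\mathcal Hom(\OO_{C_0},\OO_C)\cong\omega_{C_0}$ defines $C'$:
$$0\to\omega_{C_0}\to\OO_C\to\OO_{C'}\to0.$$
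Since $C'$ is nonempty, $H^0(\omega_{C_0})$ does not contain $1$ and so vanishes. Thus $C_0\cong\PP^1$ and $\chi(\OO_{C'})=1$. By (1), $H^1(\OO_{C'})=0$, so $h^0(\OO_{C'})=1$ and $C'$ is connected. Also by (1), $H^1(\OO_\Gamma)=0$ for every other reduced component $\Gamma$, so $\Gamma\cong\PP^1$.
\end{proof}

A curve of type $I_2$ is a union of two copies of $\PP^1$ meeting transversally in two points.

\begin{definition}
A flat projective family $\varpi:\cC\to S$ of admissible curves over a smooth quasi-projective variety is standard if each fiber is integral or of type $I_2$, and if at each $s\in S$ the map from $S$ to the product of the miniversal deformation spaces of the singular points of $C_s$ is a submersion.
\end{definition}

The local equations of a standard family at the singular points of a fiber are therefore
\be\label{local} xy=t_i\qquad\text{or}\qquad y^2=x^3+t_1x+t_2,\ee
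where the $t_i$ are part of a coordinate system on $S$. So $\cC$ is smooth, and the critical locus $\Cr\subset\cC$ of $\varpi$ is smooth of codimension two. The locus $W\subset S$ of $I_2$ fibers and the locus $U\subset S$ of cuspidal fibers are also smooth of codimension two.

\subsection{Reduction to Standard Families}

\begin{proposition}\label{versal}
Let $\pi:X\to B$ be a minimal genus one fibration, with finitely many given line bundles on $X$. There are a flat projective family $\varpi:\cC\to S$ of admissible curves and a morphism $\kappa:B\to S$ such that
\begin{enumerate}
\item $S$ and $\cC$ are smooth quasi-projective varieties, and $X\cong\cC\times_SB$;
\item the given line bundles are pulled back from $\cC$;
\item $\varpi$ is standard outside a closed subset of $S$ of codimension at least three.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the family.} Choose very ample line bundles $A_1,\dots,A_r$ on $X$ that generate a group containing the given bundles and satisfy $H^1(X_t,A_i)=0$ for all $t$. They define a closed embedding $X\subset P\times B$, where $P$ is a product of projective spaces. Let $C=X_t$, and let $N$ be its normal bundle in $P$. By the Euler sequence, $T_P|_C$ is globally generated and $H^1(T_P|_C)=0$.

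The bundle $N$ is also the restriction of the normal bundle of $X$ in $P\times B$. Let $N'\subset N''\subset N$ be the images of $T_P|_C$ and of $T_P|_C\oplus(T_tB\otimes\OO_C)$. Then $H^1(N')=0$. The sheaf $N''/N'$ is a quotient of a trivial bundle and vanishes at the smooth points of $C$, so $H^1(N''/N')=0$ by Lemma \ref{curve}. Thus $N''$ is globally generated and $H^1(N'')=0$.

The quotient $N/N''$ is supported on $C\cap\mathrm{Sing}\,X$, so it has finite length. It follows that
\be\label{open} H^1(T_P|_C)=H^1(N)=0\quad\text{and}\quad N\text{ is globally generated}.\ee

The admissible curves in $P$ that satisfy (\ref{open}) form an open subset of the Hilbert scheme. It is smooth, since these curves are local complete intersections with $H^1(N)=0$. Let $S$ be the connected component containing the image of $B$, and let $\cC\subset P\times S$ be the universal curve.

From now on $C=C_s$ is any fiber of $\cC$. We have $T_sS=H^0(N)$. Since $N$ is globally generated, the Jacobian criterion shows that $\cC$ is smooth, with an exact sequence
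\be\label{tan} 0\to T_\cC|_C\to T_P|_C\oplus(T_sS\otimes\OO_C)\to N\to0.\ee
This proves (1) and (2).

Define $N'$ for $C$ as before. Then $N/N'$ is the sheaf $\mathcal Ext^1(\Omega_C,\OO_C)$ of local first order deformations, and $H^0(N)\to H^0(N/N')$ is onto because $H^1(N')=0$. Hence, if $C$ is reduced, $S$ maps submersively to the product of the deformation spaces of its singular points.

\emph{Step 2: a vanishing statement.} Let $p$ be a smooth point of $C$. We claim that
\be\label{van} H^1(\Gamma,T_\cC|_\Gamma)=0\quad\text{for every closed subscheme }\Gamma\subset C\text{ with }p\notin\Gamma.\ee
The last map in (\ref{tan}) is onto on global sections. With (\ref{open}), this shows that
$$d\varpi:H^1(T_\cC|_C)\to T_sS\otimes H^1(\OO_C)$$
is an isomorphism. By duality, every section of $\Omega_\cC|_C$ has the form $\varpi^*\xi$ with $\xi\in T_s^*S$.

The dual of $H^1(T_\cC|_\Gamma)$ is $\mathrm{Hom}(T_\cC|_\Gamma,\OO_C)$, which consists of sections of $\Omega_\cC|_C$ that vanish near $p$. But $\varpi$ is a submersion at $p$, so $\varpi^*\xi$ vanishes there only if $\xi=0$. This proves (\ref{van}).

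\emph{Step 3: the fibers in codimension at most two.} Put $m=\dim S$. The set of $s$ for which $C_s$ is neither integral nor of type $I_2$ is constructible. So it suffices to take an irreducible closed $Y\subset S$ with $\dim Y\ge m-2$ and a general point $s\in Y$, and to show that $C=C_s$ is integral or of type $I_2$.

By Lemma \ref{curve} we may assume that $C$ is reducible, and we use the notation $C_0,C'$ of that lemma. Since $s$ is general, $Y$ is smooth at $s$, and the reduced components of $C$ and their intersection points extend over an \'etale neighborhood of $s$ in $Y$. Note also that $K_\cC$ is pulled back from $S$.

Suppose that $C'$ has more than one irreducible component. As $C'$ is connected, two of them, $\Gamma_1$ and $\Gamma_2$, meet. Let $f:R\to\cC$ be a stable map from two lines joined at a node, which sends the lines isomorphically onto $\Gamma_1$ and $\Gamma_2$. The map
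$$T_\cC|_{\Gamma_1\cup\Gamma_2}\to f_*f^*T_\cC$$
has a cokernel of finite length, so (\ref{van}) gives $H^1(R,f^*T_\cC)=0$.

Therefore the space of genus zero stable maps to $\cC$ is smooth over the stack of prestable curves at $f$, and has dimension $\dim\cC-3=m-2$ there. The maps with reducible domain form a divisor in it, of dimension $m-3$. But $f$ moves with $s$ in a family of such maps of dimension $\dim Y\geq m-2$. This is a contradiction.

So $C'$ is supported on a single $\Gamma\cong\PP^1$. The normal bundle $N_\Gamma$ of $\Gamma$ in $\cC$ has rank $m$ and degree $-2$, and $H^1(N_\Gamma)=0$ by (\ref{van}). Hence $h^0(N_\Gamma)=m-2$. The motion of $\Gamma$ along $Y$ gives linear maps
$$T_sY\to H^0(N_\Gamma)\xrightarrow{\ d\varpi\ }T_sS$$
whose composite is the inclusion. As $\dim Y\ge m-2$, the first map is an isomorphism and the second is injective.

A section of $N_\Gamma$ with a zero is sent by $d\varpi$ to a constant section with a zero, so it vanishes. Thus $N_\Gamma$ has no summand of positive degree, and $N_\Gamma^*$ is globally generated.

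Let $\mathcal I$ be the nilpotent ideal of $\Gamma$ in $C'$. Each $\mathcal I^j/\mathcal I^{j+1}$ is a quotient of $\mathrm{Sym}^jN_\Gamma^*$, so it is a globally generated sheaf on $\PP^1$. Its Euler characteristic is therefore positive unless it is zero. Since $\chi(\OO_{C'})=1=\chi(\OO_\Gamma)$, we conclude that $\mathcal I=0$.

It follows that $C=C_0\cup\Gamma$ is reduced. Since $\chi(\OO_C)=0$, the scheme $C_0\cap\Gamma$ has length two. So $C$ is of type $I_2$ or has a tacnode. The miniversal deformation space of a tacnode has dimension three, and only its central fiber has a tacnode. By the end of Step 1, reduced curves with a tacnode occur in codimension three in $S$. Hence $C$ is of type $I_2$.
\end{proof}

The proposition remains true if $S$ is replaced by an open neighborhood of $\kappa(B)$. We always take the given line bundles to span the dual of $N_1(X/B)$ and to include multiples of the divisors under discussion. We shrink $S$ so that $H$ is relatively ample on $\cC$. Curve classes on $\cC$ are recorded by their degrees against $A_1,\dots,A_r$.

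\subsection{The Cycles $Z_\beta$ and the Proof of Proposition \ref{basic}}
The relative tangent complex of $\pi$ is $\mathbb T=[T_P|_X\to N_{X/P\times B}]$, in degrees $0$ and $1$. By (\ref{open}), both terms are globally generated on fibers. Their pullbacks by a genus zero stable map into a fiber thus have no $H^1$.

Let $\rho$ be the universal curve over $\overline M_{0,1}(X,\beta)$ and $f$ the universal map. Then $R\rho_*f^*\mathbb T$ is perfect of amplitude $[0,1]$. Its dual is a perfect obstruction theory relative to $\mathfrak M_{0,1}\times B$ \cite{BF}, where $\mathfrak M_{0,1}$ is the stack of prestable curves. This defines the virtual class, of dimension $\dim B-1$, and it does not depend on the embedding. If $X$ is smooth, the triangle $\mathbb T\to T_X\to\pi^*T_B$ and functoriality \cite{KKP} identify it with the usual virtual class.

The same construction applies to $\varpi$. Relative virtual classes commute with flat pullbacks and with Gysin maps of regular embeddings of the base \cite[Proposition 7.2]{BF}. Factoring $\kappa$ through its graph, we get
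\be\label{pull} Z_\beta(X)=\kappa^!Z_\beta(\cC),\qquad z_\beta(X)=\kappa^!z_\beta(\cC).\ee
If the multidegree $\beta$ does not come from $N_1(X/B)$, the right sides are zero.

The Gysin map $\kappa^!$ sends $[\cC]$ to $[X]$, and commutes with Chern classes, flat pullback and proper pushforward \cite[Chapter 6]{Fu}. Also, deleting a closed subset of codimension at least three does not change $A^1$ or $A^2$. Consequently \emph{it is enough to prove Theorems \ref{main} and \ref{euler} for standard families.}

For a standard family, let $W_\beta$ be the space of pairs $(s,\Gamma)$, where $s\in W$ and $\Gamma$ is a component of $C_s$ of class $\beta$. The union of the $W_\beta$ is an \'etale double cover of $W$. Let $E_\beta\to W_\beta$ be the tautological $\PP^1$-bundle. We write $[W_\beta]$ and $[E_\beta]$ for the cycles pushed forward to $S$ and $\cC$.

\begin{lemma}\label{gv}
For a standard family and a class $\beta$ satisfying (\ref{range}), we have $Z_\beta=[E_\beta]$ and $z_\beta=[W_\beta]$.
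\end{lemma}

\begin{proof}
A stable map of class $\beta$ has degree less than $H\cdot F$, so it cannot cover a whole fiber. It is therefore a cover, of some degree $k$, of one component $\Gamma$ of an $I_2$ fiber.

Consider the conormal bundle of the immersion $E_{\beta/k}\to\cC$ along $\Gamma$. By (\ref{local}), it is generated by $dt_1,dt_2$ away from the nodes, and $dt_i$ has a simple zero at the $i$-th node. So the normal bundle restricts to $\OO(-1)^2$ on $\Gamma$.

The moduli space is thus the disjoint union over $k$ of the smooth spaces of degree $k$ maps to the fibers of $E_{\beta/k}\to W_{\beta/k}$. On each fiber the obstruction bundle is $R^1\rho_*f^*\OO(-1)^2$. By dimension, its Euler class pushes forward to a multiple of each component of $E_{\beta/k}$, and the multiple can be computed on one fiber.

The Aspinwall--Morrison formula \cite{AM,GP} states that the integral of this Euler class over $\overline M_{0,0}(\PP^1,k)$ is $k^{-3}$. The marked point contributes a factor $k$. So the left side of (\ref{mc}) is $\sum_kk^{-2}[E_{\beta/k}]$, and the lemma follows by inversion.
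\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
A component of an $I_2$ fiber satisfies (\ref{range}) for every relatively ample $H$, and the other component has class $F-\beta$. So (1) follows from Lemma \ref{gv} and (\ref{pull}).

By the same two statements, $z_\beta$ is the pullback of an effective integral cycle of codimension two on $S$, namely the closure of $[W_\beta]$. This cycle lies in the closed set of non-integral fibers, and these fibers are reducible by Lemma \ref{curve}. If $B$ is a surface with finitely many reducible fibers, the pullback is a proper intersection, hence effective \cite[Proposition 7.1]{Fu}. This proves (2).

For (3), include $\OO(\sigma)$ among the given line bundles. On each fiber of $X$ it has $h^0=1$ and $h^1=0$, and its nonzero section vanishes at a single smooth point. These conditions are open, so after shrinking $S$ they hold on all fibers of $\cC$. Then $\sigma$ has degrees $1$ and $0$ on the components of an $I_2$ fiber, which gives the first assertion.

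A stable map to the standard part of $\cC$ with $\sigma\cdot\gamma=0$ cannot cover a whole fiber. So the proof of Lemma \ref{gv} applies to every such $\gamma$ and gives $Z_\gamma=[E_\gamma]$. The second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We begin with two relations on the base of a family with a section.

\begin{proposition}\label{rel}
Let $\varpi:\cC\to S$ be a standard family with a section $\sigma$. Let $D$ be a line bundle of degree zero on the fibers, and put $b=-\varpi_*(D^2)$. For each connected component $W_i$ of $W$, let $q_i$ be the degree of $D$ on the component of the fiber that misses $\sigma$. Then in $A^2(S)$,
$$\sum_iq_i^2[W_i]=6L\cdot b,\qquad \sum_iq_i^4[W_i]=3b^2.$$
\end{proposition}

\begin{proof}
Twisting $D$ by a pullback changes neither $b$ nor the $q_i$, so we may assume that $\sigma^*D$ is trivial. For $n\in\mathbf Z$ put $\mathcal N_n=\OO(nD+\sigma)$.

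A line bundle of degree one on an integral fiber has $h^0=1$ and $h^1=0$. Hence $R^1\varpi_*\mathcal N_n$ is supported on $W$. The sheaf $\varpi_*\mathcal N_n$ has rank one and is locally the kernel of a map of vector bundles. It is thus reflexive, and so invertible. Writing $\ch_j=\ch_j(R\varpi_*\mathcal N_n)$, we see that the codimension two cycle of $R^1\varpi_*\mathcal N_n$ has class $\frac12\ch_1^2-\ch_2$.

We claim that its multiplicity along $W_i$ is $\ell(nq_i)$, for a function $\ell:\mathbf Z\to\mathbf Z$ that does not depend on the family. The line bundles of bidegree $(k,1-k)$ on the curve $C$ of type $I_2$ form a torsor under $\CC^*$. Rescaling one component of $C$ by $\lambda$ acts on this torsor by $\lambda^{\pm e}$, where $e$ is the degree on that component.

At least one of $k$ and $1-k$ is nonzero, so $\mathrm{Aut}^0(C)$ acts transitively on the torsor, and also infinitesimally transitively. Moreover $C$ has no nontrivial locally trivial first order deformations. Therefore the pair consisting of $C$ and such a bundle is unique up to isomorphism. Its miniversal deformation has base $(\CC^2,0)$, with the smoothing parameters of the two nodes as coordinates.

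Let $\ell(k)$ be the length of $R^1$ of the line bundle in this miniversal family. Near a point of $W_i$, our family with $\mathcal N_n$ is pulled back from it by a submersion, with $k=nq_i$. Since $R^1$ commutes with base change, the claim follows.

Now use Grothendieck--Riemann--Roch. We have $\sigma^*\mathcal N_n=L^{-1}$ and $\ch(R\varpi_*\OO)=1-e^{-L}$, so
$$\ch(R\varpi_*\mathcal N_n)=1+\varpi_*\big((e^{nD}-1)\,\mathrm{td}(T_\varpi)\big).$$
As $\mathrm{td}_1=-L/2$, this gives
$$\ch_1=-\frac{n^2}2b,\qquad \ch_2=\frac{n^3}6\varpi_*(D^3)+\frac{n^2}4L\cdot b+n\,\varpi_*(D\cdot\mathrm{td}_2).$$
Put $\ell^+(k)=\frac12(\ell(k)+\ell(-k))$. Taking the even part in $n$ of $\frac12\ch_1^2-\ch_2$, we obtain
\be\label{grr}\sum_i\ell^+(nq_i)[W_i]=\frac{n^4}8b^2-\frac{n^2}4L\cdot b.\ee
So far we have used only that $S$ and $\cC$ are smooth, that $\omega_\varpi=\varpi^*L$, and that the fibers are integral or of type $I_2$ with independent smoothing parameters.

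We determine $\ell^+$ from one example with these properties. Over $\PP^2$, with $L=\OO(1)$, consider the Weierstrass model
$$y(y+a_3)=x(x^2+a_2x+a_4),$$
where the $a_j$ are general forms of degree $j$. By Bertini's theorem it is smooth away from the section $\tau=\{x=y=0\}$. Along $\tau$ it is singular exactly over the twelve points $a_3=a_4=0$, where it has ordinary double points.

Blowing up $\tau$ gives a small resolution. In the chart $y=\lambda x$ its equation is
$$x(\lambda^2-a_2-x)=a_4-\lambda a_3.$$
So the twelve special fibers are of type $I_2$. Their smoothing parameters are $a_4\mp\sqrt{a_2}\,a_3$ to first order, and these are independent.

Let $D$ be the preimage of $\tau$ minus the section at infinity. It has degree $-1$ on each exceptional curve. Away from the twelve points the two sections are disjoint, each with normal bundle $L^{-1}$, so $b=2L$. Taking degrees in (\ref{grr}) gives $12\,\ell^+(-n)=\frac12(n^4-n^2)$. Hence
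$$\ell^+(k)=\frac{k^4-k^2}{24}\qquad\text{for all }k\in\mathbf Z.$$
Substituting this into (\ref{grr}) for a general family and comparing the coefficients of $n^2$ and $n^4$ proves the proposition.
\end{proof}

Now let $\varpi:\cC\to S$ be any standard family. By (\ref{local}), the natural map $\Omega_\varpi\to\omega_\varpi$ is injective, with image
\be\label{omega}\Omega_\varpi=\mathcal I_\Cr\otimes\varpi^*L.\ee
Since $\Omega_\varpi$ represents the dual of $T_\varpi$ in $K$-theory, it follows that $c_2=[\Cr]$.

\begin{proof}[Proof of Theorem \ref{main}]
Both formulas are homogeneous in $D$, so we may assume that $D$ is a line bundle. The idea is to apply Proposition \ref{rel} with $\cC$ itself as the base.

Let $S'\subset\cC$ be the complement of the cusps and of the nodes of the $I_2$ fibers. These loci have codimension three, so $A^2(S')=A^2(\cC)$. The family $\cC\times_SS'\to S'$ has the diagonal as a section; let $\mathcal J$ be its ideal sheaf. Let
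$$\cC'=\mathrm{Proj}\,\mathrm{Sym}\,\mathcal J^*$$
be Knudsen's stabilization \cite{Kn}, with projection $\varpi':\cC'\to S'$.

The modification is nontrivial only where the diagonal passes through the node of an irreducible fiber. There the fiber product has equation $xy=x'y'$, where $x',y'$ are among the coordinates on $S'$. We have $\mathcal J=(x-x',y-y')$ and $\mathcal J^*\cong(x,x')$. So $\cC'$ is locally the blow-up of $(x,x')$, with charts $x\lambda=x'$ and $y\lambda^{-1}=y'$. The node is replaced by a line, the two new nodes have smoothing parameters $x'$ and $y'$, and the diagonal lifts to the section $\lambda=1$.

Thus $\varpi'$ is a standard family with a section $\sigma$. Its Hodge bundle is the pullback of $L$, because the modification is small. Its $I_2$ locus is the disjoint union of $\varpi^{-1}(W)\cap S'$ and $\Cr\cap S'$.

Let $D_1$ be the pullback of $D$ to $\cC'$ from the first factor, and put $D'=D_1-d\sigma$. Then $D'$ has degree zero on the fibers. Since $\sigma^*D_1=D$ and $\sigma^*\OO(\sigma)=L^{-1}$,
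$$-\varpi'_*(D'^2)=-\varpi^*\varpi_*(D^2)+2dD+d^2L=b(D).$$

Over a point of $E_\beta$, the component missing $\sigma$ has class $F-\beta$, and $D'$ has degree $d-D\cdot\beta$ on it. Over a point of $\Cr$, the component missing $\sigma$ is the normalization of the nodal fiber, and $D'$ has degree $d$ on it. Proposition \ref{rel} for $(\cC',D')$ now gives (\ref{m2}) and (\ref{m4}), because $[E_\beta]=Z_\beta$ and $[\Cr]=c_2$.
\end{proof}

\subsection{Proof of Theorem \ref{euler}}
Let $\varpi$ be standard. Let $i:\Cr\to\cC$ be the inclusion, $N_\Cr$ its normal bundle, and $\nu=\varpi\circ i$. By (\ref{local}), $\nu$ is the normalization of the discriminant divisor $\Delta\subset S$. This divisor has transversal nodes along $W$, transversal cusps along $U$, and no other singularities. Riemann--Roch for $\OO_\cC$ gives
\be\label{disc}\Delta=\varpi_*c_2=12L.\ee

From (\ref{omega}) we have
$$\ch(\Omega_\varpi)=e^L\big(1-[\Cr]+\tfrac12i_*c_1(N_\Cr)+\cdots\big),$$
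and hence $c_3=L\cdot[\Cr]-i_*c_1(N_\Cr)$. By adjunction, $c_1(N_\Cr)=K_\Cr-\nu^*K_S-L$. Therefore
$$\varpi_*c_3=2L\cdot\Delta-\nu_*(K_\Cr-\nu^*K_S).$$
The class $K_\Cr$ is $\nu^*(K_S+\Delta)$ minus the conductor, and the conductor has degree two at a node and at a cusp. So
\be\label{cond}\varpi_*c_3=2L\cdot\Delta-\Delta^2+2[W]+2[U].\ee

It remains to find $[U]$. Along $\Cr$, the map $d\varpi$ has a kernel $K$ of rank two and a cokernel $Q$ of rank one, with $c_1(K)-c_1(Q)=-L$. The Hessian of $\varpi$ is a quadratic form on $K$ with values in $Q$. Its discriminant is a section of $(\det K^*\otimes Q)^{\otimes2}$, which has class $2L$. By (\ref{local}), this section is nonzero at the nodes and has a simple zero along the cusps. Hence
$$[U]=2L\cdot\Delta=24L^2.$$
(This is the product $4L\cdot6L$ given by the weights of the two Eisenstein series.)

Now (\ref{disc}) and (\ref{cond}) give $\varpi_*c_3=-72L^2+2[W]$. By Lemma \ref{gv}, $\sum'z_\beta=2[W]$. This proves (\ref{m0}). \qed

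\subsection{Proofs of the Remaining Results}

\begin{proof}[Proof of Corollary \ref{even}]
Put $d=0$ in Theorem \ref{main}. The substitution $\beta\mapsto F-\beta$ changes only the sign of $D\cdot\beta$. Add each formula to its transform and use $Z_\beta+Z_{F-\beta}=\pi^*z_\beta$. This gives the pullbacks of the required identities. Finally, $\pi^*$ is injective because $\pi_*(H\cdot\pi^*\alpha)=(H\cdot F)\alpha$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{odd} and \ref{four}]
Apply Theorem \ref{main} to $D+\epsilon\sigma$ with $\epsilon\in\QQ$. This divisor has fiber degree $\epsilon$, and
$$\epsilon-(D+\epsilon\sigma)\cdot\beta=\epsilon(1-\sigma\cdot\beta)-D\cdot\beta,\qquad b(D+\epsilon\sigma)=b(D)+2\epsilon D+O(\epsilon^2).$$
The coefficients of $\epsilon$ in (\ref{m2}) and (\ref{m4}) are
\begin{align*}
-2\sump_\beta(1-\sigma\cdot\beta)(D\cdot\beta)Z_\beta&=12L\cdot D,\\
-4\sump_\beta(1-\sigma\cdot\beta)(D\cdot\beta)^3Z_\beta&=12\,b(D)\cdot D.
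\end{align*}
By Proposition \ref{basic}(3), these are the formulas (\ref{chow}). Pairing them with $G$ gives Corollary \ref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We have $c(T_X)=c(T_\pi)\,\pi^*c(T_B)$ and $c_1(B)=L$. With (\ref{disc}), this gives
$$e(X)=\deg\pi_*c_3+12L^2.$$
The first formula now follows from Theorem \ref{euler}, and the other two from Corollary \ref{even}. If there is a section, Proposition \ref{basic} shows that each sum is twice the corresponding sum over $\sigma\cdot\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gs}]
Since $H^1(X,\OO)=H^2(X,\OO)=0$, the same holds for $B$. Noether's formula then gives $K_B^2=9-n_T$. Also $\dim\mathfrak t=h^{1,1}(X)-n_T-2$, so $n_0=n_T+3-\frac12\chi(X)$. By Theorem \ref{three},
$$n_H-n_V=n_T+3+30K_B^2=273-29n_T.$$
Using (\ref{aw}), the part of $I_8$ that does not involve $x$ is therefore
$$(9-n_T)(\widehat I_A-28\widehat I_{1/2})=-\frac1{32}K_B^2\,p_1^2.$$

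Put $b=-\pi_*(x^2)$. The odd powers of $x$ in $\frac12\sum'n_\beta e^{x\cdot\beta}$ cancel under $\beta\mapsto F-\beta$. The identities of Theorem \ref{three} are polynomial in $D$, so they apply to $x$. They show that the terms of degrees $4$ and $8$ are $-3K_B\cdot b$ and $\frac18b\cdot b$. Since $\widehat A=1-\frac1{24}p_1+\cdots$, we get
$$I_8=-\frac1{32}K_B^2\,p_1^2-\frac18p_1\,K_B\cdot b-\frac18b\cdot b=-\frac12\Big(\frac14K_B\,p_1+\frac12b\Big)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cubic}]
Here $b(J)=2J$. Write $x=x_\beta$ and $y=1-x$. Multiplying (\ref{m2}) and (\ref{m4}) by $J$ gives
$$\sump_\beta n_\beta xy^2+c_2\cdot J=12K_B^2,\qquad \sump_\beta n_\beta xy^4+c_2\cdot J=12J^3.$$
The substitution $\beta\mapsto F-\beta$ exchanges $x$ and $y$. Averaging over it replaces $xy^2$ by $\frac12xy$, and $xy^4$ by $\frac12xy(1-3xy)$. The two formulas follow, since $c_2(T_X)=c_2-K_B^2+c_2(B)$.
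\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
We follow \cite{PT}. Let $r$ be the rank. There are no fibral divisors other than pullbacks, so $h^{1,1}(X)=r+2$, and $\mathfrak t$ is the Mordell--Weil group tensored with $\RR$. The form $|D|^2=-\deg\pi_*(D^2)$ is the height pairing on the elliptic surface over a generic line. It is therefore positive definite \cite{Sh}, and we may regard each $\beta$ as a vector $q_\beta\in\RR^r$.

By Proposition \ref{basic}, the $n_\beta$ are nonnegative integers. In the following, sums run over $\sigma\cdot\beta=0$. Theorem \ref{three} gives
$$M:=\sum n_\beta=270+\tfrac12\chi(X)\le272+r,$$
and, for all $v\in\RR^r$,
$$\sum n_\beta\langle q_\beta,v\rangle^2=18|v|^2,\qquad \sum n_\beta\langle q_\beta,v\rangle^4=3|v|^4.$$

Polarizing the last identity, we find that for every real symmetric matrix $Q$,
$$\sum n_\beta\langle q_\beta,Qq_\beta\rangle^2=(\mathrm{tr}\,Q)^2+2\,\mathrm{tr}\,Q^2.$$
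So the tensors $q_\beta\otimes q_\beta$ with $n_\beta>0$ span $\mathrm{Sym}^2\RR^r$. Hence $\frac12r(r+1)\le M\le272+r$, and $r\le23$.

We also have $\sum n_\beta|q_\beta|^2=18r$ and $\sum n_\beta|q_\beta|^4=r(r+2)$. The Cauchy--Schwarz inequality gives $324r\le(272+r)(r+2)$, that is, $(r-16)(r-34)\ge0$. Therefore $r\le16$.
\end{proof}

\end{document}
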